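# Shortest reconfiguration paths over arbitrary finite domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mouawad, Nishimura, Pathak and Raman classified the complexity of finding a shortest sequence of single-variable changes between two solutions of a Boolean formula. Their contribution is a division of the *tight* constraint languages into polynomial and NP-complete cases. We prove such a dichotomy over every finite domain. It covers the larger-domain versions of all three Boolean tight classes, and in particular every language closed under minimum, maximum or a majority operation. For each such language, either one explicit linear program computes all distances, or the problem is NP-complete.

A second dichotomy has no hypothesis on the language. For every finite language over every finite domain, deciding whether the distance between two solutions equals their Hamming distance is in P or is NP-complete, and a finite test tells which.

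## 1 Introduction

The solutions of a constraint formula are the vertices of its *reconfiguration graph*. Two solutions are adjacent when one is obtained from the other by a *flip*, a change in the value of one variable. This graph can be exponentially larger than the formula, and we ask which kinds of constraints allow its distances to be computed efficiently.

For two-valued variables the question was answered in [13]. With more values, a variable that has to move may jump to its target or pause at intermediate values. These choices interact with one another and with the order of the flips. We separate the two interactions. For a tight language, any cyclic conflict about the order makes the problem NP-hard. If there is no such conflict, one order of flips serves all solutions, and the remaining choices form a valued constraint satisfaction problem.

## 2 Background and motivation

**Boolean formulas.** Gopalan et al. [3], with corrections by Schwerdtfeger [14], showed that deciding whether two solutions are connected is in P for tight Boolean languages and PSPACE-complete for all others. Tight means OR-free, NAND-free or componentwise bijunctive. Mouawad et al. [13] determined the tight languages for which a shortest path can be found in polynomial time. We borrow canonical paths from [3], and from [13] the idea of describing valid paths by precedences between flips. The question that closes [13], on flip distance in a convex polygon, has since been answered by Dorfer [2], who proved NP-completeness.

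**Larger domains.** Hatanaka et al. [4] studied connectivity under restrictions on the constraint graph and the domain size. Kimura [8] extended the OR-free class to ordered domains by means of a partial operation and solved st-connectivity for it. Our NAND-free condition is a local version of that notion. Shortest paths can be found for particular languages, such as 3-colourings [6] and homomorphisms to square-free graphs [15]. We know of no earlier classification of shortest paths for the classes considered here.

**Valued and temporal constraints.** We use the classification of valued constraint problems by Kozik and Ochremiak [11] and Kolmogorov, Krokhin and Rolínek [9]. Turning a single instance into a constraint language is an idea of Kolmogorov, Rolínek and Takhanov [10]. The greedy algorithm in our second dichotomy is the one used for AND/OR precedence constraints [12]. For variables of a single type, such ordering problems fall within the classification of Bodirsky and Kára [1].

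**The symmetric difference.** A theme of [13] is whether a shortest path does anything beyond setting each differing variable to its target. Our second theorem classifies the complexity of this question for all finite languages.

## 3 Computing shortest reconfiguration paths

### 3.1 Preliminaries

Fix a finite domain $D$ and a finite set $\mathcal S$ of relations on $D$, called a *language*. A *restriction* of a relation is obtained by substituting constants and identifying variables. A *formula* is a conjunction of *clauses*, each a restriction of a relation of $\mathcal S$ applied to distinct variables.

An *instance* $I=(\phi,s,t)$ consists of a formula and two solutions. Its *distance* is the least length of a path from $s$ to $t$ in the reconfiguration graph. The problem $\mathrm{SP}(\mathcal S)$ asks whether the distance is at most a given integer.

We write $(v,a,b)$ for the flip of $v$ from $a$ to $b$. The *route* of a variable in a path is the sequence of values it takes, and $|r|$ is the number of flips in a route $r$. Consecutive equal states in a sequence are deleted without comment.

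**Definition 1.** A language is *tight* if it satisfies one of the following conditions.

- It is *NAND-free* for some linear order on $D$: every binary restriction that contains $(a,b)$, $(a',b)$ and $(a,b')$, where $a<a'$ and $b<b'$, also contains $(a',b')$.
- It is *componentwise majority*: there is an operation $m:D^3\to D$ with $m(a,a,b)=m(a,b,a)=m(b,a,a)=a$ that preserves every connected component of the reconfiguration graph of every restriction.

Reversing the order exchanges NAND-free and OR-free, so for $|D|=2$ this is the usual notion of tightness.

Languages closed under maximum or minimum are tight. So are languages closed under a majority operation $m$. Indeed, if $u,v,w$ lie in one component, then moving $v$ and $w$ to $u$ moves $m(u,v,w)$ to $u$. For each tight language we fix one witnessing order or operation.

In Definition 2 below we call certain tight languages *orderly*. Our main result is the following.

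**Theorem 1.** *Let $\mathcal S$ be a tight language over a finite domain. If $\mathcal S$ is orderly, then distances are the optimal values of an explicit linear program, and shortest paths can be found in polynomial time. Otherwise $\mathrm{SP}(\mathcal S)$ is NP-complete.*

A path is *direct* if it flips each variable at most once. A direct path exists exactly when the distance equals the Hamming distance.

**Theorem 2.** *For every finite language over a finite domain, deciding whether an instance has a direct path is in P or is NP-complete.*

Two examples illustrate Theorem 1. Both relations are closed under minimum and maximum.

*Example 1.* Take the relation $x\le y+1$ on $\{0,1,2\}$, and impose it on the arcs of a loopless digraph with $n$ vertices. Move from all $0$ to all $2$. The variables that flip only once must induce an acyclic subgraph. Conversely, we can move a feedback vertex set to $1$, let the other variables jump in a suitable order, and then finish. The distance is therefore $n$ plus the feedback vertex number.

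*Example 2.* Take the relation $\{(i,j'):|i-j|\le1\}$ between two disjoint copies of $\{0,1,2\}$. Join two variables if they share a clause and both go from $0$ to $2$, or both from $2$ to $0$. Two joined variables cannot both flip only once.

Given a vertex cover of this bipartite graph, first move the cover, and all variables with target $1$, to $1$. Then make the remaining jumps between $0$ and $2$, and finally move the variables at $1$ to their targets. So the distance is the Hamming distance plus the vertex cover number. This language is tractable, but solving it requires a bipartite matching computation.

We may give weights to variables in hardness proofs.

**Lemma 1.** *Suppose that each flip of $v$ costs a positive integer $w_v$, given in unary. Deciding whether there is a path of cost at most a given bound reduces in polynomial time to $\mathrm{SP}(\mathcal S)$.*

*Proof.* Replace $v$ by $w_v$ copies, and impose each clause on every choice of copies of its variables. A flip of $v$ is simulated by flipping its copies one after another. Conversely, given a path for the new formula, keep for each $v$ a copy that flips least often. This gives a path for the old formula whose cost is at most the given length. ∎

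A *valued language* $\Delta$ is a finite set of functions $M^k\to\mathbb Q\cup\{\infty\}$ of various arities, where $M$ is finite. The problem $\mathrm{VCSP}(\Delta)$ is to minimize a sum of such functions applied to variables. An assignment is *feasible* if its value is finite.

A *cyclic fractional polymorphism* of $\Delta$ is a probability distribution on operations $g:M^p\to M$, for some $p\ge2$. Each operation is invariant under cyclic shifts of its arguments, and
$$\mathbb E\, f\bigl(g(x^1,\dots,x^p)\bigr)\le \frac1p\sum_i f(x^i)$$
for all $f\in\Delta$ and all tuples $x^i$ with $f(x^i)<\infty$. Here $g$ acts coordinatewise.

The *basic linear program* of an instance chooses a distribution on the values of each variable and a distribution on the finite-valued tuples of each summand. It requires matching marginals and minimizes the expected cost.

**Theorem A** ([9, 11]). *If $\Delta$ has no cyclic fractional polymorphism, then $\mathrm{VCSP}(\Delta)$ is NP-hard. If it has one, take any feasible instance and restrict each variable to the values it takes in feasible assignments. Then the value of the basic linear program equals the optimum.*

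We also use that satisfiability of constraints preserved by a fixed majority operation can be decided, and a solution found, in polynomial time [5].

### 3.2 The solution space of a tight formula

**NAND-free formulas.** A flip is *up* if it increases a value and *down* otherwise. An *up path* uses only up flips. A path is *canonical* if all its up flips precede all its down flips. Maxima of assignments are taken coordinatewise.

**Lemma 2.** *Let $z_0,\dots,z_T$ be an up path for a NAND-free formula, and suppose that there is also an up path from $z_0$ to $w$. Then $\max(w,z_0),\dots,\max(w,z_T)$ is an up path.*

*Proof.* Let $w_0=z_0,w_1,\dots,w$ be the second path. We show by induction on $i+j$ that $\max(w_i,z_j)$ is a solution. This is clear if $i=0$ or $j=0$.

Otherwise, each of $\max(w_i,z_{j-1})$ and $\max(w_{i-1},z_j)$ arises from $\max(w_{i-1},z_{j-1})$ by raising at most one variable. Either their maximum is one of them, or they raise different variables. In the latter case NAND-freeness shows that every clause accepts the maximum. ∎

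**Lemma 3.** *Every path for a NAND-free formula can be made canonical without using new values or flipping any variable more often. Routes that first rise and then fall are unchanged. Every component has a solution, its* top, *that is reached by an up path from each of its solutions and can be computed in polynomial time from any of them.*

*Proof.* Suppose a down flip is immediately followed by an up flip. If they change the same variable, merge or cancel them. Otherwise swap them, which is valid by Lemma 2 applied at the state between them. Repeating this terminates and proves the first two claims.

Make up flips greedily until none is possible. A canonical path from the resulting solution has only down flips, so this solution is the top. ∎

**Componentwise majority formulas.** Replacing each clause by the component containing its initial tuple changes no path from the initial solution. We make this replacement in the analysis and in the algorithm, so all clauses are closed under $m$. Formulas output by reductions use the original relations.

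**Lemma 4.** *Suppose all clauses are closed under $m$. Let $K$ be the component of a solution $s$, and let $A_v=\{z(v):z\in K\}$.*

1. *$K$ consists of all solutions in $\prod_v A_v$.*
2. *The sets $A_v$ are closed under $m$ and can be computed in polynomial time.*
3. *In a shortest path, no variable returns to a value it has left.*

*Proof.* (1) Let $w\in\prod_vA_v$ be a solution. If $z,z'\in K$, then $m(w,z,z')\in K$, because moving $z'$ to $z$ moves this solution to $z$. It agrees with $w$ wherever $z$ or $z'$ does. Each variable agrees with $w$ in some member of $K$, so repeated application gives $w\in K$.

(2) The same observation shows that $K$, and hence each $A_v$, is closed under $m$. Start with $B_v=\{s(v)\}$. Test whether some solution in $\prod_v B_v$ admits a flip of some $v$ to a value $b\notin B_v$. For fixed $v$ and $b$, this is a satisfiability problem with constraints closed under $m$. If the test succeeds, add $b$ to $B_v$, close $B_v$ under $m$, and repeat.

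By (1), we always have $B_v\subseteq A_v$. At termination no path from $s$ leaves $\prod_v B_v$, so equality holds.

(3) Suppose a variable has the same value in $z_i$ and $z_k$ but changes in between. Replace $z_j$ by $m(z_i,z_k,z_j)$ for $i\le j\le k$. That variable now stays fixed and no other variable flips more often, so the path is shorter. ∎

By Lemmas 3 and 4, connectivity is in P for tight languages, and every finite distance is at most $2|D|$ times the number of variables. In particular, $\mathrm{SP}(\mathcal S)$ is in NP.

**Precedences between flips.** Let $I=(\phi,s,t)$ be *connected*, meaning that its distance is finite. In the majority case let $A_v$ be as in Lemma 4. In the NAND-free case let $A_v$ consist of the values that are at most the value of $v$ in the top of the component of $s$. In both cases, every path from $s$ keeps each $v$ within $A_v$.

A *cover* of $I$ is an instance with a map $\pi$ from its variables to those of $\phi$, subject to two conditions:

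- each of its clauses is a copy of a clause of $\phi$, with each variable $v$ replaced by a variable in $\pi^{-1}(v)$;
- its endpoints are $s\circ\pi$ and $t\circ\pi$.

The instance $I$ is a cover of itself, and each single clause of $\phi$ is also a cover. A path between the endpoints of a cover is *admissible* if each variable $x$ stays within $A_{\pi(x)}$ and, in the NAND-free case, the path is canonical.

The *precedence digraph* $G(I)$ has as vertices all flips $(v,a,b)$ with distinct $a,b\in A_v$. There is an arc $e\to f$ if $e$ and $f$ change different variables and, in some admissible path of a single clause, $e$ is immediately followed by $f$ and swapping them violates that clause.

In the NAND-free case no arc leads from a down flip to an up flip. If $G(I)$ is acyclic, a *ranking* is a topological order of it, required in the NAND-free case to put all up flips first. A flip in a cover has the rank of its image. An admissible path is *sorted* if the ranks of its flips never decrease.

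**Lemma 5.** *Fix a ranking for $I$. Suppose a path between the endpoints of a cover keeps each $x$ within $A_{\pi(x)}$. Then it can be turned into a sorted path in which no variable flips more often. Routes whose flips already have increasing ranks are unchanged.*

*Proof.* In the NAND-free case, first apply Lemma 3. Now suppose $e$ is immediately followed by a flip $f$ of smaller rank. If they change the same variable, merge or cancel them.

Otherwise swap them. The projection of the path to any clause is admissible. If the swap violated a clause, then $G(I)$ would have an arc from the image of $e$ to the image of $f$, contrary to their ranks.

In the NAND-free case, $e$ and $f$ are both up or both down, so both operations preserve admissibility. Each operation reduces the length, or preserves the length and reduces the number of inversions. The process therefore terminates. It never merges flips in a route whose ranks increase. ∎

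**The route language.** Fix a ranking, and let $M_v$ be the set of routes of $v$ in sorted paths of $I$. Ranks increase strictly along such a route, so it has at most $|D|^2$ flips.

For a clause $c$, choose a route from $M_v$ for each of its variables $v$, and perform their flips in order of rank. Let $Q_c$ be the set of choices for which $c$ remains satisfied throughout.

The *route language* $\Delta(I)$ has as its domain the disjoint union of the sets $M_v$. It contains:

- for each clause $c$, the function that is $0$ on $Q_c$ and $\infty$ elsewhere;
- for each variable $v$, the unary function that is $|r|$ for $r\in M_v$ and $\infty$ elsewhere.

We suppress its dependence on the ranking in the notation.

**Observation 1.** *Assign a route from $M_{\pi(x)}$ to each variable $x$ of a cover. If every copy of a clause $c$ receives a tuple in $Q_c$, then these are the routes of a sorted path.*

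To see this, perform all flips in order of rank. Ties may be broken arbitrarily, since two variables in one clause have different images under $\pi$.

**Definition 2.** A tight language is *orderly* if, for every connected instance $I$, the digraph $G(I)$ is acyclic and, for every ranking, $\Delta(I)$ has a cyclic fractional polymorphism.

### 3.3 The hard cases

A language can fail to be orderly in two ways. For the first, we use an order between two flips that can be reversed at a price.

**Lemma 6.** *Suppose an instance $(\psi,\sigma,\tau)$ has distinct variables $L,R$ with $\sigma(L)=\sigma(R)\ne\tau(L)=\tau(R)$, and that*

1. *it has a direct path, and every direct path flips $L$ before $R$;*
2. *it has a path that flips each of $L,R$ exactly once, with $R$ first.*

*Then $\mathrm{SP}(\mathcal S)$ is NP-hard.*

*Proof.* Let $h$ be the length of a direct path, and let $h+\kappa$ be the least length of a path as in (2). Then $\kappa\ge1$.

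We reduce from Feedback Arc Set [7]. Given a loopless digraph $(V,E)$, create a *terminal* variable for each vertex. For each arc, take a fresh copy of the instance, identifying $L$ with the tail and $R$ with the head. Give terminals a weight $W>(h+\kappa)|E|$, and give all other variables weight $1$.

Consider an ordering of $V$ with $k$ backward arcs. In each copy choose a shortest path that flips the two terminals once each, in the prescribed order. These paths can be combined, since each copy can wait just before a terminal flip. The total cost is
$$W|V|+(h-2)|E|+\kappa k<W(|V|+1).$$

An optimal path therefore flips every terminal exactly once. If the resulting order has $k$ backward arcs, projection to the copies shows that the cost is at least the left-hand side above. So the optimum determines the feedback arc number, and Lemma 1 applies. ∎

The next lemma is the main step. It turns any cycle of precedences into such an instance.

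**Lemma 7.** *If $\mathcal S$ is tight and $G(I)$ has a directed cycle for some connected instance $I$, then $\mathrm{SP}(\mathcal S)$ is NP-hard.*

*Proof.* Let the cycle be $e_0,\dots,e_{r-1}$, where $e_i=(v_i,a_i,b_i)$ and indices are taken modulo $r$. Let $c_i$ be a clause witnessing $e_i\to e_{i+1}$, and let $p_i$ be its tuple just before these two flips. In the NAND-free case the flips on the cycle are all up or all down. By exchanging $s$ and $t$ if necessary, we assume that they are all up.

*The ring.* Take variables $x_0,\dots,x_{r-1}$. For each $i$, take a copy of $c_i$, called *link $i$*, with $x_i$ in place of $v_i$ and $x_{i+1}$ in place of $v_{i+1}$. Its other variables are fresh. Let $\pi$ map each new variable to the variable it copies.

Let $\sigma$ give link $i$ the tuple $p_i$. Obtain $\tau$ from $\sigma$ by setting every $x_i$ to $b_i$. Both are solutions of the ring.

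We claim that the ring has a path from $\sigma$ with the following property. In the majority case it ends with $x_0=b_0$. In the NAND-free case it is an up path and ends with $x_0\ge b_0$.

Any path for $\phi$ lifts to the ring by flipping all copies of a variable in turn, since no link contains two copies of the same variable.

In the majority case, lifting shows that each variable $x$ takes every value of $A_{\pi(x)}$ in the component of $s\circ\pi$. The assignments $\sigma$ and $\tau$ use only such values. By Lemma 4 both lie in that component, which proves the claim.

In the NAND-free case, lift an up path from $s$ to the top, obtaining $z_0,\dots,z_T$. Then $z_T(x_0)\ge b_0$. Within the single clause $c_i$, the tuple $p_i$ is reached from the initial tuple by an up path. Applying Lemma 2 separately to each link shows that
$$\sigma=\max(\sigma,z_0),\ \max(\sigma,z_1),\ \dots,\ \max(\sigma,z_T)$$
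is an up path for the ring. This proves the claim.

Write $\zeta_0,\dots,\zeta_T$ for the path given by the claim.

*The chain.* Put $N=2r(T+2)$. Unroll the ring into a chain $\psi$ with variables $x_0,\dots,x_N$ and links $0,\dots,N-1$. Link $j$ is a copy of ring link $j\bmod r$, joins $x_j$ to $x_{j+1}$, and has its own fresh variables. We continue to write $\sigma,\tau$ for the induced solutions.

A direct path from $\sigma$ to $\tau$ must flip $x_0,x_1,\dots,x_N$ in this order, and this order is valid. Denote that path by $y_0,\dots,y_{N+1}$. Thus condition (1) of Lemma 6 holds with $L=x_0$ and $R=x_N$. It remains to prove condition (2).

We first imitate $\zeta$ in the middle of the chain. Maintain the invariant that after stage $i$, every link with index in
$$J_i=[\,i+1,\ N-2-i\,]$$
is in the state prescribed by $\zeta_i$. To carry out the next flip of $\zeta$, flip every copy of its variable all of whose links have indices in $J_i$. Each affected link makes a valid step of $\zeta$, and the invariant holds for $J_{i+1}$.

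This gives a path $u_0=\sigma,u_1,\dots,u_q=u$ that never changes $L$ or $R$. Put $x=x_{N/2}$, which is a copy of the ring variable $x_0$. Since $N/2\in J_T$, we have $u(x)=b_0$ in the majority case. In the NAND-free case the path is an up path and $u(x)\ge b_0$.

*Reversing the order.* In the NAND-free case, concatenate:

- the path $(u_i)$ from $\sigma$ to $u$;
- the path $(\max(u,y_j))$ from $u$ to $\max(u,\tau)$;
- the reverse of the path $(\max(\tau,u_i))$, which ends at $\tau$.

The last two are paths by Lemma 2. In the majority case, concatenate:

- the path $(m(u_i,\sigma,\tau))$, which starts at $\sigma$;
- the path $(m(u,y_j,\tau))$, which ends at $\tau$.

In either case, $L$ and $R$ change only in the second listed path, where each flips exactly once. That path changes only variables among $x_0,\dots,x_N$, and it leaves $x$ fixed. No clause contains variables from both sides of $x$. We may therefore perform all its flips to the right of $x$ before those to the left. This flips $R$ before $L$, and Lemma 6 applies. ∎

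The second source of hardness is the choice of routes.

**Lemma 8.** *Suppose $G(I)$ is acyclic and, for some ranking, $\Delta(I)$ has no cyclic fractional polymorphism. Then $\mathrm{SP}(\mathcal S)$ is NP-hard.*

*Proof.* By Theorem A it suffices to reduce from $\mathrm{VCSP}(\Delta(I))$. Take an instance $J$ in which every variable occurs in a summand. Each occurrence confines the variable to one set $M_v$. If two occurrences of a variable disagree, $J$ is infeasible.

Otherwise each variable $x$ has a well-defined image $\pi(x)$ in $\phi$. Then $J$ is feasible, since we can give $x$ the route of $\pi(x)$ in one fixed sorted path of $I$. Let $w_x$ be the number of unary length functions applied to $x$, and let $\mathrm{opt}$ be the optimum of $J$.

Build a cover $I'$ of $I$ as follows. Replace each application of $Q_c$ by a copy of $c$. Then, for each variable $x$ of $J$, attach a fresh copy of the whole formula $\phi$, identifying its variable $\pi(x)$ with $x$.

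Let $n'$ be the number of variables of $I'$, and take $W>|D|^2n'$. Give each variable $x$ of $J$ weight $Ww_x+1$, and give all other variables weight $1$.

Every variable of $I'$ belongs to a complete copy of $\phi$. Hence every path of $I'$ keeps each $x$ within $A_{\pi(x)}$, and Lemma 5 sorts it without increasing its cost. Projection to the attached copies shows that each $x$ then has a route in $M_{\pi(x)}$. The routes form a feasible assignment of $J$, so the cost is at least $W\cdot\mathrm{opt}$.

Conversely, take an optimal assignment of $J$. By the definition of $M_v$, each assigned route extends to a sorted path on its attached copy. Observation 1 combines all these routes into a path of cost at most
$$W\cdot\mathrm{opt}+|D|^2n'<W(\mathrm{opt}+1).$$
The minimum cost therefore determines $\mathrm{opt}$, and Lemma 1 completes the reduction. ∎

### 3.4 The polynomial-time algorithm for orderly languages

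The sets $M_v$ were defined by quantifying over all sorted paths. We now show how to compute them.

**Lemma 9.** *Given a connected instance of a tight language and a ranking, the sets $M_v$ can be computed in polynomial time.*

*Proof.* The candidates for $M_v$ are the routes from $s(v)$ to $t(v)$ within $A_v$ whose flips have increasing ranks. Their number is bounded in terms of $|D|$. By Lemma 5, a candidate $a_0,\dots,a_\ell$ belongs to $M_v$ if and only if some path from $s$ to $t$ gives $v$ this route.

Let $\phi_i$ be $\phi$ with $v$ fixed to $a_i$. Let $K_i$ be the set of solutions reachable from $s$ by a path in which $v$ has route $a_0,\dots,a_i$. Then $K_0$ is a component of $\phi_0$. For a state $w$ with $w(v)=a_i$, write $w^+$ for the assignment obtained by setting $v$ to $a_{i+1}$.

*Majority case.* Suppose $K_i$ is a component of $\phi_i$. By Lemma 4 and [5], we can find $w\in K_i$ for which $w^+$ is a solution, or decide that none exists.

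If $w'$ is another such solution, take a path $(z_j)$ from $w$ to $w'$ in $K_i$. Then $(m(w^+,w'^+,z_j))$ is a path from $w^+$ to $w'^+$ on which $v$ equals $a_{i+1}$. Thus $K_{i+1}$ is empty or is the component of $w^+$ in $\phi_{i+1}$. We compute these sets in turn and test whether $t\in K_\ell$.

*NAND-free case.* The candidate first rises and then falls. Suppose $K_i$ is a component of $\phi_i$ with top $z$, and $a_i<a_{i+1}$. If $w\in K_i$ and $w^+$ is a solution, then Lemma 2 gives a path from $w^+$ to $z^+$ in $\phi_{i+1}$. Thus $K_{i+1}$ is the component of $z^+$ if $z^+$ is a solution, and is empty otherwise.

Follow the rising part of the route from $s$ in this way. Then follow the reverse of its falling part from $t$. The route is realizable exactly when both computations succeed and end at the same top. ∎

**Algorithm 1** (distance for an orderly language).

1. Test whether $s$ and $t$ are connected. If they are not, return $\infty$.
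2. Compute the sets $A_v$, the digraph $G(I)$ and a ranking.
3. Compute the sets $M_v$ and $Q_c$.
4. Return the optimal value of the following linear program in nonnegative variables $\mu_v(r)$, for $r\in M_v$, and $\lambda_c(q)$, for $q\in Q_c$:

$$
\begin{aligned}
\text{minimize}\quad &\sum_v\sum_{r\in M_v}|r|\,\mu_v(r)\\
\text{subject to}\quad &\sum_{r\in M_v}\mu_v(r)=1 &&\text{for every }v,\\
&\sum_{q\in Q_c:\ q(v)=r}\lambda_c(q)=\mu_v(r) &&\text{for every }c,\ v\text{ in }c,\ r\in M_v.
\end{aligned}
$$

*Proof of Theorem 1.* Membership in NP was shown in Section 3.2. If $\mathcal S$ is not orderly, Lemma 7 or Lemma 8 gives NP-hardness.

Suppose $\mathcal S$ is orderly. Steps 1–3 take polynomial time by Lemmas 3, 4 and 9. Once the sets $A_v$ are known, the arcs contributed by a clause are found by a search in a graph of bounded size. The sets $Q_c$ also have bounded size.

Consider the instance of $\mathrm{VCSP}(\Delta(I))$ that applies each $Q_c$ to the variables of $c$ and applies the length function once to each variable. By Observation 1, its feasible assignments are exactly the assignments of routes arising from sorted paths. By Lemma 5, its optimum is the distance of $I$.

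Every element of $M_v$ occurs in a feasible assignment, by definition. The program in Step 4 is therefore the restricted basic linear program of Theorem A, and its value is the distance. The algorithm never needs to find the fractional polymorphism, which may differ from instance to instance.

To construct a shortest path, compute the distance to $t$ from each neighbour of the current solution, and move to one that is closer. ∎

### 3.5 Direct paths for arbitrary languages

We now drop the assumption of tightness. Variables on which $s$ and $t$ agree are fixed along a direct path, so we replace them by constants. Every remaining variable $v$ has a *type* $(s(v),t(v))$.

The *type digraph* of $\mathcal S$ has as vertices the pairs of distinct elements of $D$. It has an arc $(a,a')\to(b,b')$ if some binary restriction contains $(a,b)$, $(a',b)$ and $(a',b')$, but not $(a,b')$. Loops are allowed. An arc records that a flip of the first type can be forced to precede a flip of the second.

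Let $C$ be a strong component of this digraph. Consider a restriction $R$ and tuples $p,q$ such that every pair $(p_i,q_i)$ belongs to $C$. Let $\mathcal F(R,p,q)$ consist of the sets of coordinates flipped in an initial segment of a direct path from $p$ to $q$ in $R$. This family is empty if there is no such path.

Call $C$ *good* if all these families are closed under union, or all are closed under intersection. This is a finite condition. The next two lemmas prove Theorem 2.

**Lemma 10.** *If every strong component is good, the existence of a direct path can be decided in polynomial time.*

*Proof.* Order the components topologically. In a direct path, a flip from a later component that is immediately followed by one from an earlier component can be swapped with it. Otherwise a clause, with its other variables fixed, would give a backward arc.

We may therefore process the components one at a time. While processing $C$, variables of earlier components have their final values and those of later components have their initial values. Each clause $c$ gives a family $\mathcal F_c$ as above. If any of these is empty, we reject.

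Suppose the families are closed under union. Maintain a set $X$ of flipped variables, initially empty, whose intersection with each clause $c$ lies in $\mathcal F_c$. Add any variable that preserves this property.

If a valid order exists, this procedure cannot get stuck. Let $x$ be the first variable of that order outside $X$, and let $Y$ be the initial segment ending at $x$. Closure under union shows that $X\cup Y=X\cup\{x\}$ has the required property.

If the families are closed under intersection, run the procedure backwards from the final state. ∎

**Lemma 11.** *If some strong component $C$ is not good, deciding the existence of a direct path is NP-complete.*

*Proof.* Membership in NP is immediate. The component $C$ contains an arc, since otherwise all its flips could be swapped and every nonempty family would be a full power set. Hence any two types in $C$ are joined by a walk of positive length.

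Write $u\prec v$ when $u$ flips before $v$. Placing fresh variables and binary clauses along such a walk expresses exactly the condition $u\prec v$, for any two variables with types in $C$. We use these chains to express two disjunctions.

Take a family $\mathcal F(R,p,q)$ that is not closed under union. It contains sets $X$, $X\cup\{x\}$ and $X\cup\{y\}$, but not $X\cup\{x,y\}$. To find them, take two members whose union is missing, and take direct paths through those members. Then choose a pair of initial segments of least total length whose union is missing.

Fix the coordinates in $X$ to their final values. The resulting clause has a direct path starting with $x$ and one starting with $y$. It has none whose first two flips are $x$ and $y$, in either order.

Given variables $u,x',y'$ with types in $C$, take a fresh copy of this clause. Impose $x\prec x'$, $y\prec y'$, and $u\prec z$ for every other variable $z$ of the copy. This gadget expresses
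$$u\prec x'\quad\text{or}\quad u\prec y'. \tag{1}$$

Indeed, if both $x'$ and $y'$ precede $u$, then $x$ and $y$ are the first two flips of the clause, which is impossible. Conversely, suppose $u\prec y'$. Use a direct path starting with $x$. Flip $x$ before $u,x',y'$, and make the remaining flips of the clause immediately after $u$. The case $u\prec x'$ is symmetric.

Some family for $C$ is also not closed under intersection. The same construction with time reversed expresses
$$x'\prec u\quad\text{or}\quad y'\prec u. \tag{2}$$

We reduce from 3-SAT, using variables of one fixed type in $C$. Create a variable $o$ and a variable for each literal. Regard a literal as true if it precedes $o$. Use (1) to forbid a literal and its negation from both being true. For each clause $\ell_1\vee\ell_2\vee\ell_3$, create a variable $w$ and use (2) to impose
$$(\ell_1\prec o\ \text{ or }\ w\prec o),\qquad(\ell_2\prec w\ \text{ or }\ \ell_3\prec w).$$

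Any valid order gives a consistent set of true literals that meets every clause. Conversely, given a satisfying assignment, use the following order:

1. the true literals;
2. the variables $w$ whose clause has $\ell_2$ or $\ell_3$ true;
3. the variable $o$;
4. the false literals;
5. the remaining variables $w$.

All conditions hold. The gadgets have disjoint sets of fresh variables, so their flips can be inserted independently. ∎

## 4 Final remarks

For tight languages, the order of flips and the choice of intermediate values can be treated separately. A cycle of precedences encodes Feedback Arc Set. In the absence of such cycles, shortest reconfiguration is a valued constraint problem, and one linear program solves every tractable case unless P = NP.

Two questions remain open here. First, our definition of an orderly language quantifies over all instances. We have not obtained a finite test for it, as [13] does for Boolean languages and as Theorem 2 does for direct paths. Second, Theorem 1 does not classify non-tight languages. Over two values they are all PSPACE-complete, but over larger domains they include tractable problems such as 3-colouring [6]. Languages closed under an arbitrary semilattice or near-unanimity operation are natural next cases.
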